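\documentclass[11pt]{amsart}

\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Gal}{Gal}
\newcommand\bQ{\mathbb Q}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On Pollio's Multinorm Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollio showed that two finite abelian extensions of a global field fail the
multinorm principle by exactly as much as their intersection fails the norm
principle. We deduce this in about a page from the reciprocity law and Hasse's
norm theorem, assuming of one of the two extensions only that it is Galois.
\end{abstract}

\maketitle

\section{Introduction}
Fix a global field $K$ and a separable closure, in which all extensions of $K$
will be taken. For a finite extension $F/K$ we write $J_F$ for the idele group
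of $F$, and $N(X)$ for the image of a subgroup $X\subset J_F$ under $N_{F/K}$.
The groups
\[
\Sha(F/K)=\frac{K^\times\cap N(J_F)}{N(F^\times)}
\qquad\text{and}\qquad
\Sha(L_1,L_2/K)=
\frac{K^\times\cap N(J_{L_1})N(J_{L_2})}{N(L_1^\times)N(L_2^\times)}
\]
measure the failure of the \textit{norm principle} for $F$ and of the
\textit{multinorm principle} for a pair of finite extensions $L_1,L_2$.

Pollio and Rapinchuk \cite{PoR} proved that the second group is trivial when
the Galois closures of $L_1$ and $L_2$ meet in $K$. Pollio
\cite[Theorem 1]{Pol} then proved that it is isomorphic to
$\Sha(L_1\cap L_2/K)$ when $L_1$ and $L_2$ are abelian over $K$. His proof
rests on Tate's cohomological description of $\Sha$, its compatibility with the
deflation and residuation maps, and a computation with Schur multipliers. We
know of two later approaches. Macedo \cite{Mac} extended the theorem to certain
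$n$-tuples of abelian extensions by means of generalized representation groups.
Liang, Oki and Yu \cite{LOY} reproved it using Poitou--Tate duality and the
cohomology of an auxiliary torus from \cite{BLP}.

In this note we work directly with the norm equations. Put $E=L_1\cap L_2$, and
suppose that $x=N_{E/K}(e)$, with $e\in E^\times$, is everywhere locally a
product of norms from $L_1$ and $L_2$. If $e$ is well chosen, then after
division by a global norm from $L_2$ it is everywhere a local norm from $L_1$.
By Hasse's theorem it is then a global norm from a cyclic extension $F$ of $E$
inside $L_1$. This is the original situation for the pair $L_1,FL_2$, whose
intersection is $F$, and we repeat until the intersection reaches $L_1$. The
argument uses no cohomology, tori or duality, and it does not assume the
linearly disjoint case. It gives Pollio's theorem in a slightly stronger form.

\begin{theorem}\label{Main}
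Let $L_1/K$ be a finite abelian extension, let $L_2/K$ be a finite Galois
extension, and let $E=L_1\cap L_2$. Then the natural map
\[
\theta\colon\Sha(L_1,L_2/K)\rightarrow\Sha(E/K),\qquad
xN(L_1^\times)N(L_2^\times)\mapsto xN(E^\times),
\]
is an isomorphism.
\end{theorem}

The classical results that we quote are stated in \S2. The choice of $e$ is
made in \S3, the induction is carried out in \S4, and \S5 gives two examples on
the scope of the theorem.

\vskip 3mm
\noindent\textbf{Remark.} The way we apply global reciprocity to a pair of
fields, through Lemma \ref{Rec}(b) and (c), goes back to Platonov and Rapinchuk
\cite[Proposition 6.11]{PlR}. It reappears in \cite[Lemma 3]{PoR} and in
\cite{Pol}, where it also gives the surjectivity of $\theta$. The idea of
fibering the multinorm equation over the norm equation for $E$ is due to
Demarche and Wei \cite[Theorem 6 and Remark 11]{DW}, who implement it
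cohomologically. What we add is Lemma \ref{Choice}, which finds a locally
solvable fiber directly, and the induction that enlarges $L_2$.

\section{The Reciprocity Law}
We quote two results of class field theory (see \cite[Chapters VI and VII]{CF}
and \cite{AT}). The first is \textit{Hasse's norm theorem}: if $F/k$ is a
cyclic extension of global fields, then
$k^\times\cap N_{F/k}(J_F)=N_{F/k}(F^\times)$.

The second is the \textit{reciprocity law}. Write $C_k=k^\times$ if $k$ is a
local field (possibly archimedean), and $C_k=J_k/k^\times$ if $k$ is a global
field. If $A/k$ is finite abelian and $B/k$ is finite separable, then the
reciprocity maps are isomorphisms that fit into a commutative diagram
\[
\begin{CD}
C_B/N_{AB/B}(C_{AB}) @>\simeq>> \Gal(AB/B)\\
@VN_{B/k}VV @VV\text{restriction}V\\
C_k/N_{A/k}(C_A) @>\simeq>> \Gal(A/k).
\end{CD}
\]

\begin{lemma}\label{Rec}
Let $k$, $A$ and $B$ be as above.
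\begin{enumerate}
\item[(a)] If $k$ is local and $B\subset A$, then every $b\in B^\times$ with
$N_{B/k}(b)=1$ lies in $N_{A/B}(A^\times)$.
\item[(b)] If $k$ is global, then every $b\in J_B$ with
$N_{B/k}(b)\in k^\times N_{A/k}(J_A)$ lies in $B^\times N_{AB/B}(J_{AB})$.
\item[(c)] If $k$ is global and $A\cap B=k$, then
$J_k=k^\times N_{A/k}(J_A)N_{B/k}(J_B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Restriction is injective, and it is surjective if $A\cap B=k$. The same
therefore holds for the left vertical map. Its injectivity gives (a) and (b),
and its surjectivity gives (c).
\end{proof}

\section{The Choice of a Global Solution}
Let $L_1$, $L_2$ and $E$ be as in Theorem \ref{Main}, and put
\[
M=N_{L_1/E}(J_{L_1})N_{L_2/E}(J_{L_2})\subset J_E,
\]
so that $N(M)=N(J_{L_1})N(J_{L_2})$. Since $L_1$ and $L_2$ are Galois over $K$,
the group $M$ is stable under $G=\Gal(E/K)$. By Lemma \ref{Rec}(c),
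\begin{equation}\label{Span}
J_E=E^\times M.
\end{equation}

\begin{lemma}\label{Choice}
$N(E^\times)\cap N(M)=N(E^\times\cap M)$.
\end{lemma}
\begin{proof}
The inclusion $\supset$ is clear. Suppose that $x=N_{E/K}(e)=N_{E/K}(m)$ with
$e\in E^\times$ and $m\in M$. Choose a set $W$ of places of $E$ containing
exactly one place above each place of $K$. The sets $\sigma W$, for
$\sigma\in G$, cover all places of $E$, so we can write
\[
e/m=\prod_{\sigma\in G}\sigma(a_\sigma)
   =a\prod_{\sigma\in G}\frac{\sigma(a_\sigma)}{a_\sigma},
\qquad a=\prod_{\sigma\in G}a_\sigma,
\]
with ideles $a_\sigma\in J_E$ whose components outside $W$ are $1$.

The idele $a$ is also $1$ outside $W$, and $N_{E/K}(a)=N_{E/K}(e/m)=1$. Hence
$N_{E_w/K_v}(a_w)=1$ for every place $v$ of $K$ and every $w\mid v$. The
completions of $L_1$ above $v$ are abelian over $K_v$, so by Lemma \ref{Rec}(a)
each $a_w$ is a norm from a completion of $L_1$ above $w$. An element whose
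norm is a unit is itself a unit, so these local solutions form an idele. Thus
$a\in N_{L_1/E}(J_{L_1})\subset M$.

By (\ref{Span}) there are $c_\sigma\in E^\times$ with
$a_\sigma\equiv c_\sigma \pmod M$. Put $c=\prod_\sigma\sigma(c_\sigma)/c_\sigma$.
Since $M$ is $G$-stable and contains $m$ and $a$, the displayed formula gives
$e\equiv c\pmod M$. So $e/c\in E^\times\cap M$, and $N_{E/K}(e/c)=x$ because
$N_{E/K}(c)=1$.
\end{proof}

\section{Proof of Theorem 1}
If $x\in K^\times\cap N(J_E)$, then by (\ref{Span}) there is an
$e\in E^\times$ with $x/N_{E/K}(e)\in K^\times\cap N(M)$. This shows that
$\theta$ is surjective.

The injectivity of $\theta$ is the inclusion
\begin{equation}\label{Inj}
N(E^\times)\cap N(J_{L_1})N(J_{L_2})\subset N(L_1^\times)N(L_2^\times).
\end{equation}
We prove it for fixed $L_1$ and all finite Galois extensions $L_2/K$, by
induction on $[L_1:E]$. It is trivial if $E=L_1$. Otherwise, choose a field $F$
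with $E\subsetneq F\subset L_1$ and $F/E$ cyclic, and put $L=L_1L_2$. Since
$F/K$ is abelian, $FL_2/K$ is Galois. Under the identification
$\Gal(L/E)=\Gal(L_1/E)\times\Gal(L_2/E)$, the fields $L_1$ and $FL_2$
correspond to the subgroups $1\times\Gal(L_2/E)$ and $\Gal(L_1/F)\times 1$.
These generate $\Gal(L/F)$, so
\begin{equation}\label{Meet}
L_1\cap FL_2=F.
\end{equation}

Let $x$ belong to the left side of (\ref{Inj}). By Lemma \ref{Choice},
$x=N_{E/K}(e)$ for some $e\in E^\times$ of the form
\[
e=N_{L_1/E}(b_1)N_{L_2/E}(b_2),\qquad b_i\in J_{L_i}.
\]
Then $N_{L_2/E}(b_2)\in E^\times N_{L_1/E}(J_{L_1})$, so Lemma \ref{Rec}(b)
gives $b_2=yN_{L/L_2}(z)$ with $y\in L_2^\times$ and $z\in J_L$. Therefore
\[
e/N_{L_2/E}(y)=N_{L_1/E}\bigl(b_1N_{L/L_1}(z)\bigr).
\]
This element of $E^\times$ is a norm from $J_{L_1}$, hence from $J_F$, and
hence from $F^\times$ by Hasse's theorem. Applying $N_{E/K}$, we get
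\[
x/N_{L_2/K}(y)\in N(F^\times)\cap N(J_{L_1}).
\]
By (\ref{Meet}) the induction hypothesis applies to the pair $L_1,FL_2$, and it
gives
\[
x/N_{L_2/K}(y)\in N(L_1^\times)N\bigl((FL_2)^\times\bigr)
\subset N(L_1^\times)N(L_2^\times).
\]
So $x\in N(L_1^\times)N(L_2^\times)$, which proves (\ref{Inj}).\hfill$\Box$

\section{Examples and Discussion}
\noindent\textbf{Example 1.} Theorem \ref{Main} carries over to some families
of more than two fields (compare \cite[Theorem 6]{DW} and \cite{Mac}). Keep its
notation, let $1\le r<n$, and let $P_1,\dots,P_n$ be fields with
$E\subset P_i\subset L_1$ for $i\le r$ and $E\subset P_i\subset L_2$ for $i>r$.
Then
\[
\Sha(P_1,\dots,P_n/K):=
\frac{K^\times\cap\prod_i N(J_{P_i})}{\prod_i N(P_i^\times)}\simeq\Sha(E/K).
\]
Indeed, the isomorphism $\theta$ factors as
\[
\Sha(L_1,L_2/K)\rightarrow\Sha(P_1,\dots,P_n/K)\rightarrow\Sha(E/K),
\]
so it is enough to show that the first map is surjective. The argument for
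(\ref{Meet}) shows that $P_iL_1\cap P_iL_2=P_i$ for each $i$. Applying Lemma
\ref{Rec}(c) over $P_i$ and taking norms to $K$, we obtain
$N(J_{P_i})\subset N(P_i^\times)N(J_{L_1})N(J_{L_2})$, and surjectivity
follows.

\vskip 3mm
\noindent\textbf{Example 2.} The hypothesis that $L_1/K$ is abelian cannot be
weakened to ``Galois''. Let $K=\bQ$, $L_1=\bQ(i,\sqrt[4]{2})$ and
$L_2=\bQ(i,\sqrt{7\sqrt2})$, so that $E=\bQ(i,\sqrt2)$. Demarche and Wei
\cite[Proposition 12]{DW} show that $\Sha(L_1,L_2/\bQ)$ has order $2$, while
$\Sha(E/\bQ)$ is trivial. Here both fields are Galois over $\bQ$ and $L_1/E$ is
quadratic, so every step of our proof remains valid except the appeal to Lemma
\ref{Rec}(a). That local statement is thus the point at which the two groups
can cease to agree.

\end{document}
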